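\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}

\newcommand{\card}{\operatorname{card}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Location Games on the Hypercube:\\ Existence of Equilibria in High Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each of $k$ candidates takes a position on $n$ binary issues. Voters are uniformly distributed on $\{0,1\}^n$ and support a nearest candidate. Day and Johnson conjectured that, for every fixed $k\ge5$, this game has no pure Nash equilibrium once $n$ is large. We show that the conjecture fails for all but finitely many $k$. If $k\ge 6$ is even, or if $k$ is odd and exceeds an absolute constant, then an explicit profile is a strict equilibrium in every sufficiently large dimension. The proof combines an extremal property of Gaussian orthant probabilities with an expansion of the payoff that accounts for tied voters.
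\end{abstract}

\noindent\emph{MSC Subject Classification}: Primary 91A43; secondary 91A06, 60E15.

\noindent\emph{Keywords}: Voronoi games, Hotelling games, hypercube, pure equilibria, majorization, orthant probabilities.

\section{Introduction}

\subsection{The problem}

In the model of \citet{Hot} and \citet{Dow}, competitors choose points of a segment and each is paid the mass of consumers, or voters, who are nearest to her. When a platform is a list of answers to $n$ yes-or-no questions, the segment is naturally replaced by the hypercube $\{0,1\}^n$. \citet{FMM} introduced the resulting game with a uniform electorate.

Existence of pure equilibria is understood for at most four players. With two players every profile is an equilibrium. With three players equilibria exist in odd dimension \citep{FMM} and not in even dimension (Day and Johnson, unpublished; see \citealp{Sty}). \citet{Sty} proves that a profile of four players is an equilibrium exactly when every issue divides them two against two.

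For every fixed number $k\ge5$ of players, Day and Johnson conjectured that there is no equilibrium in large dimension. The conjecture is recorded in \citet[Conjecture~1.1]{Sty}, who reports that it is open for every such $k$. He singles it out as the main open problem about this game and asks, should it fail, for which values of $k$ it does.

\subsection{Our contribution}

We disprove the conjecture for every even $k\ge6$ and for every sufficiently large odd $k$. For these values we construct a strict equilibrium in all large dimensions, and not only in infinitely many. Our argument leaves open finitely many odd values of $k$, among them $k=5$.

The plan resembles that of \citet{FS}, who study location games on a fixed metric network. They start from a balanced configuration that has some slack, and they meet the divisibility constraints with a bounded number of spare players, each of whom is one member of a pair and can be deleted. They then compare configurations by majorization.

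Here the large parameter is the dimension. We repeat all the balanced ways of splitting the players, and we add one or two spare issues. These fix the parities of the distances between players, which determine where voters are tied. Parities matter: the fully symmetric profile with even distances is \emph{not} an equilibrium. An odd number of players is obtained by deleting one member of a pair.

Large deviations are ruled out in a Gaussian limit. For even $k$ we use the basic move of majorization, a transfer that brings two unequal distances closer together. For odd $k$ we bound the payoff by a mixture of products of log-concave functions. No theorem of \citet{FS} applies to our game, and the estimates that the plan requires are proved here.

\subsection{Related literature}

\citet{EL} study equilibria with many players on the segment and the circle. \citet{Pal} and \citet{FS} treat metric networks. For games on the vertices of a graph, \citet{DT} show that deciding existence is NP-complete, and \citet{MMPS} solve the case of cycles. When the consumers occupy a fixed finite set, equilibria exist if the players are numerous enough; see \citet{FHMT} and, for a related model, \citet{NS}. On the hypercube such results need a number of players of order $2^n$, whereas ours is fixed. \citet{DJ} consider two players on the hypercube with a nonuniform electorate.

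The closest work is \citet{Sty}. Our even profiles are balanced in the sense that he, following Day and Johnson, uses for four players. His proof is a finite case analysis. With six or more players balance is no longer sufficient (Proposition~\ref{pr:symmetric}).

Our Gaussian tools are the inequality of \citet{Sle}, the formula of \citet{Pla}, and the reduction of product correlations to a single integral \citep{DS}. \citet{Mul} proves a different extremal property of the regular simplex, which concerns the value of a Gaussian maximum. Ours concerns the probability that a given coordinate attains the maximum. For majorization see \citet{MOA}.

\subsection{Organization of the paper}

Section~\ref{se:model} describes the game. Section~\ref{se:existence} states the theorem, constructs the profiles, and reduces the proof to two conditions on a Gaussian limit. Sections~\ref{se:even} and~\ref{se:odd} verify these conditions for even and odd $k$, respectively. Section~\ref{se:examples} contains examples.

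\section{The model}\label{se:model}

\subsection{The normal-form game}

Let $Q_n=\{0,1\}^n$, with the Hamming distance $\dist$, and let $K=\{1,\dots,k\}$ be the set of players. Given a profile $\boldsymbol{x}=(x_1,\dots,x_k)\in Q_n^k$ and a voter $y\in Q_n$, call $K(y)$ the set of players $j$ who minimize $\dist(y,x_j)$. The payoff of player $i$ is
\[
\rho_i(\boldsymbol{x})=2^{-n}\sum_{y\in Q_n}\frac{\one_{\{i\in K(y)\}}}{\card K(y)}.
\]
We denote this game by $\mathcal{L}(k,Q_n)$. A profile is an \emph{equilibrium} if no player can increase her payoff by changing her location. It is \emph{strict} if every such change decreases her payoff.

\subsection{Patterns}

The \emph{pattern} of coordinate $t$ is the set $\{j\in K:x_j(t)=1\}$. Up to the order of the coordinates, a profile is specified by the number of times each pattern occurs. We call $O$ the set of players whose location has an odd number of ones. The distance between two players is even if and only if both or neither belong to $O$.

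\section{Existence of equilibria}\label{se:existence}

\begin{theorem}\label{th:main}
There is an absolute constant $k_0$ with the following property. If $k\ge6$ is even, or if $k\ge k_0$ is odd, then there exists $\bar n(k)$ such that $\mathcal{L}(k,Q_n)$ has a strict pure Nash equilibrium for every $n\ge\bar n(k)$.
\end{theorem}

The equilibrium is built from the following family $\mathcal{S}$ of patterns, where $m=\lfloor k/2\rfloor\ge3$.
\begin{enumerate}[(i)]
\item If $k=2m$, then $\mathcal{S}$ consists of all subsets of $K$ of size $m$.
\item If $k=2m+1$, then $\mathcal{S}$ consists of all subsets of $\{1,\dots,2m\}$ of size $m+1$.
\end{enumerate}
The second family arises by splitting $k+1$ players into equal halves, keeping the last two together, and then deleting one of these two.

\begin{definition}\label{de:profile}
The profile $\boldsymbol{x}^n$ has one \emph{spare} coordinate if $n$ is odd, with any pattern in $\mathcal{S}$. If $n$ is even, it has two spare coordinates, whose patterns lie in $\mathcal{S}$ and have a symmetric difference of size $2\lceil m/2\rceil$. The other coordinates are grouped in identical pairs, and these pairs are distributed as evenly as possible among the patterns of $\mathcal{S}$.
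\end{definition}

Each pattern of $\mathcal{S}$ has limiting frequency $1/\card\mathcal{S}$. Only the spare coordinates affect $O$, so
\begin{equation}\label{eq:O}
\card O\in\{m,m+1\},\qquad\text{and}\qquad k\notin O\ \text{ if $k$ is odd}.
\end{equation}
Counting patterns gives $\dist(x_j^n,x_l^n)/n\to D_{jl}:=v_j+v_l$ for $j\ne l$. Here $v_j=m/(4m-2)$ for all $j$ if $k$ is even, while for odd $k$
\begin{equation}\label{eq:v}
v_1=\dots=v_{2m}=\frac{m^2-1}{2m(2m-1)}\ge\frac14,\qquad v_k=\frac{m}{m-1}\,v_1.
\end{equation}

\subsection{Proofs}

Fix a player $i$. The indices $j,l,r$ range over her $N=k-1$ opponents. We first describe her payoff in the limit.

For $d\in\mathbb{R}^N$ define the matrix $C=C(d)$ by $C_{jj}=d_j$ and $C_{jl}=(d_j+d_l-D_{jl})/2$. Call $d$ \emph{admissible} if $C$ is positive semidefinite and $|d_j-d_l|\le D_{jl}\le d_j+d_l$ for $j\neq l$. These inequalities say that $0\le C_{jl}\le\min(d_j,d_l)$. The admissible vectors form a convex set, and each has at most one zero entry.

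For $j\ne l$ put $R_{jl}=C_{jl}/\sqrt{d_jd_l}$, with $R_{jl}=0$ if $d_jd_l=0$. Let $P(d)$ be the probability that a centered Gaussian vector with unit variances and correlations $R_{jl}$ is nonnegative in every coordinate. Both $R$ and $P$ are continuous on the admissible set, and
\begin{equation}\label{eq:dR}
\frac{\partial R_{jl}}{\partial d_j}=\frac{d_j-C_{jl}}{2d_j\sqrt{d_jd_l}}.
\end{equation}
Slepian's inequality states that a Gaussian orthant probability does not decrease when the correlations increase. Hence $P$ is nondecreasing in $d$.

When $C$ is nonsingular, let $w_{jl}>0$ be the integral of the $\mathcal{N}(0,C)$ density over the face $\{z\ge0:z_j=z_l=0\}$. Plackett's formula states that $\partial P/\partial R_{jl}=\sqrt{d_jd_l}\,w_{jl}$. We set
\begin{equation}\label{eq:AB}
A_j:=\frac{\partial P}{\partial d_j}=\frac12\sum_{l\ne j}w_{jl}\Bigl(1-\frac{C_{jl}}{C_{jj}}\Bigr),
\qquad B_j:=\frac13\sum_{l\ne j}w_{jl}-A_j.
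\end{equation}

Let $d^*_j=D_{ij}$. For $S\in\mathcal{S}$, let $s^S_j=1$ if $S$ contains both or neither of $i,j$, and $s_j^S=-1$ otherwise. If player $i$ flips $f_Sn+o(n)$ coordinates of each pattern $S$, then her distances to the opponents, divided by $n$, tend to
\begin{equation}\label{eq:deviation}
d=d^*+\sum_{S\in\mathcal{S}}f_Ss^S,\qquad 0\le f_S\le1/\card\mathcal{S}.
\end{equation}

To relate $P$ to the game, let player $i$ stand at $x$, and let $I_j$ be the set of coordinates where $x$ and $x_j^n$ differ. For a uniform voter $y$, put $\varepsilon_t=1$ if $y(t)=x(t)$ and $\varepsilon_t=-1$ otherwise. Then
\[
Z_j:=\dist(y,x_j^n)-\dist(y,x)=\sum_{t\in I_j}\varepsilon_t,
\]
and her payoff is $\E\vartheta(Z)$, where $\vartheta(z)=\one_{\{z\ge0\}}/(1+\card\{j:z_j=0\})$. The covariance of $Z/\sqrt n$ has entries $\card(I_j\cap I_l)/n$ and tends to $C(d)$. In particular the vectors \eqref{eq:deviation} are admissible.

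In the rest of this section $C$, $w$, $A$, and $B$ are evaluated at $d^*$. We write $\varphi$ and $\Phi$ for the standard normal density and distribution function, and $\chi(t)=t\varphi(t)/\Phi(t)$.

\begin{lemma}\label{le:values}
Let $\Pi(t)=\prod_l\Phi(t\sqrt{v_i/v_l})$. Then $P(d^*)=\int\varphi\Pi$ and
\[
A_j=\frac1{2v_i}\int\varphi(t)\Pi(t)\chi\bigl(t\sqrt{v_i/v_j}\bigr)\,dt>0,\qquad
B_j=\frac13\Bigl(\frac{2v_i}{v_j}-1\Bigr)A_j.
\]
\end{lemma}

\begin{proof}
The matrix $C$ is the covariance of $(X_i-X_j)_j$, where the $X_j$ are independent centered Gaussians with variances $v_j$. This gives $P(d^*)$. Let $\varphi_j,\Phi_j$ be the density and distribution function of $X_j$. An integration by parts gives
\[
\sum_{l\ne j}w_{jl}=\int\varphi_i\varphi_j\Bigl(\prod_{l\ne j}\Phi_l\Bigr)'
=\Bigl(\frac1{v_i}+\frac1{v_j}\Bigr)\int y\,\varphi_i(y)\varphi_j(y)\prod_{l\ne j}\Phi_l(y)\,dy.
\]
Now use $C_{jl}/C_{jj}=v_i/(v_i+v_j)$ in \eqref{eq:AB} and substitute $y=t\sqrt{v_i}$.
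\end{proof}

For a single flip, ties have an effect of the same order as the gradient of $P$.

\begin{lemma}\label{le:flip}
Let player $i$ stand at a point $x$ with $\dist(x,x_i^n)=o(n)$, and let $t$ be a coordinate. Put $s_j=1$ if $x(t)=x_j^n(t)$ and $s_j=-1$ otherwise, and put $\pi_j=(-1)^{\dist(x,x_j^n)}$. Flipping coordinate $t$ of $x$ changes her payoff by
\[
\frac{\langle s,A\rangle+\langle\pi,B\rangle+o(1)}{n}.
\]
\end{lemma}

\begin{proof}
Remove $t$ from all the sets $I_j$, and let $Y_j=\sum_{h\in I_j}\varepsilon_h$. The parity $p_j=(-1)^{Y_j}$ is deterministic, and $\pi_j=p_js_j$. We first show that, for fixed integers $a_r$ with $(-1)^{a_j}=p_j$ and $(-1)^{a_l}=p_l$,
\begin{equation}\label{eq:llt}
\Prob(Y_j=a_j,\ Y_l=a_l,\ Y_r\ge a_r\text{ for }r\ne j,l)=\frac{4w_{jl}+o(1)}n.
\end{equation}
For fixed $(\theta_r)_{r\neq j,l}$, Fourier inversion expresses
\[
\E\Bigl[\one_{\{Y_j=a_j,Y_l=a_l\}}\exp\Bigl(\mathrm{i}\sum_{r\neq j,l}\theta_rY_r/\sqrt n\Bigr)\Bigr]
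\]
as the average over $(\alpha,\beta)\in[-\pi/2,\pi/2]^2$ of
\[
e^{-\mathrm{i}(\alpha a_j+\beta a_l)}\prod_h\cos\Bigl(\alpha\one_{I_j}(h)+\beta\one_{I_l}(h)+n^{-1/2}\sum_{r\ne j,l}\theta_r\one_{I_r}(h)\Bigr).
\]
Both $I_j\setminus I_l$ and $I_l\setminus I_j$ have size of order $n$, so this product is $O(e^{-cn(\alpha^2+\beta^2)})$ for some $c>0$. Rescale $\alpha,\beta$ by $\sqrt n$ and use dominated convergence. For $G\sim\mathcal{N}(0,C)$, we find that $n\Prob(Y_j=a_j,Y_l=a_l)$ tends to four times the density of $(G_j,G_l)$ at the origin. We also find that the conditional law of $(Y_r/\sqrt n)_{r\neq j,l}$ tends to that of $(G_r)_{r\ne j,l}$ given $G_j=G_l=0$. This law is nondegenerate, which proves \eqref{eq:llt}. It also shows that three entries of $Y$ take prescribed values with probability $o(1/n)$.

For a set $E$ of opponents let $\Gamma(E)=\E[\vartheta(Y+\varepsilon_t\one_E)-\vartheta(Y)]$. The change of payoff is $\Gamma(\{s=1\})-\Gamma(\{s=-1\})$. A value of $Y$ contributes to $\Gamma(E)$ only if $Y\ge-1$ and some entry is \emph{small}, that is, lies in $\{-1,0,1\}$. Values with three small entries contribute $o(1/n)$.

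\medskip\noindent First case: only $Y_j$ is small. The contribution vanishes unless $j\in E$ and $p_j=-1$, and then it equals
\[
\tfrac14\bigl[\Prob(Y_j=-1,\ Y_r\ge2\text{ for }r\ne j)-\Prob(Y_j=1,\ Y_r\ge2\text{ for }r\ne j)\bigr].
\]
The events $Y_j=\pm1$ are equally likely. Given $Y_j=1$, reverse a uniformly chosen one of the $(\card I_j+1)/2$ positive signs in $I_j$. This produces the conditional law given $Y_j=-1$. It destroys an inequality $Y_l\ge2$ exactly when $Y_l\in\{2,3\}$ and the chosen index $h$ lies in $I_l$. Apply \eqref{eq:llt} to the sums without $h$. Up to $o(1/n)$, the bracket equals
\[
-\sum_{l\ne j}\card(I_j\cap I_l)\cdot\frac{2}{\card I_j+1}\cdot\frac12\cdot\frac{4w_{jl}}n .
\]
So this case contributes to $n$ times the change of payoff, in the limit,
\begin{equation}\label{eq:single}
-s_j\frac{1-p_j}2\sum_{l\ne j}w_{jl}\frac{C_{jl}}{C_{jj}}=\frac{\pi_j-s_j}2\sum_{l\ne j}w_{jl}\frac{C_{jl}}{C_{jj}}.
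\end{equation}

\medskip\noindent Second case: exactly $Y_j$ and $Y_l$ are small. By \eqref{eq:llt}, each pair of small values of the right parities has probability $(4w_{jl}+o(1))/n$. Summing the expected change of $\vartheta$ over these pairs gives zero if $j,l\notin E$, and otherwise the following values.
\[
\begin{array}{c|cccc|c}
(p_j,p_l)&(1,1)&(1,-1)&(-1,1)&(-1,-1)&\text{formula}\\ \hline
j,l\in E&1/6&1/4&1/4&1/3&1/4-(p_j+p_l)/24\\
j\in E,\ l\notin E&-1/12&0&1/12&0&-p_j(1+p_l)/24
\end{array}
\]
Whether or not $s_j=s_l$, the limiting contribution to $n$ times the change of payoff is therefore
\begin{equation}\label{eq:pair}
w_{jl}\Bigl(\frac{s_j+s_l}2-\frac{\pi_j+\pi_l}6\Bigr).
\end{equation}
Sum \eqref{eq:single} over $j$ and \eqref{eq:pair} over unordered pairs, and compare with \eqref{eq:AB}.
\end{proof}

\begin{proposition}\label{pr:transfer}
Suppose that the following conditions hold for every player $i$.
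\begin{enumerate}[{\rm(a)}]
\item $P(d)<P(d^*)$ for every $d$ of the form \eqref{eq:deviation} with $f\ne0$.
\item $\langle s^S,A\rangle+\max(0,\langle\pi,B\rangle)<0$ for all $S\in\mathcal{S}$ and all $O$ as in \eqref{eq:O}, where $\pi_j=1$ if $O$ contains both or neither of $i,j$, and $\pi_j=-1$ otherwise.
\end{enumerate}
Then $\boldsymbol{x}^n$ is a strict equilibrium for all large $n$.
\end{proposition}

\begin{proof}
Suppose that, for infinitely many $n$, some player $i$ has a location $x\ne x_i^n$ that pays at least as much as $x_i^n$. Along a subsequence, $i$ and $O$ are constant and the flipped fractions converge to some $f$.

Assume $f=0$. Move from $x_i^n$ to $x$ by flipping $h=o(n)$ distinct coordinates, one at a time. Lemma~\ref{le:flip} holds along every sequence of points and coordinates, so its error is uniform over these steps. The sign vector of each step is some $s^S$, and the parity vector alternates between $\pi$ and $-\pi$. The total gain is at most
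\[
\frac1n\Bigl(h\max_S\langle s^S,A\rangle+\max(0,\langle\pi,B\rangle)+h\,o(1)\Bigr).
\]
Since $h\ge1$, this is negative for large $n$ by (b).

Assume $f\ne0$. By the central limit theorem the payoff at $x_i^n$ tends to $P(d^*)$, and the payoff at $x$ tends to $P(d)$ if $d$ has no zero entry. If $d_j=0$, the payoff at $x$ is at most $\E[\vartheta(Z_j)\one_{\{Z_l\ge0\text{ for }l\ne j\}}]$, and $\E\vartheta(Z_j)=1/2$ by symmetry. The variable $Z_j$ involves $o(n)$ signs, whose removal changes each other $Z_l$ by $o(\sqrt n)$ in probability. So this upper bound also tends to $P(d)$. In both cases (a) gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Combine Proposition~\ref{pr:transfer} with Propositions~\ref{pr:even} and~\ref{pr:odd} below.
\end{proof}

\section{An even number of players}\label{se:even}

\begin{proposition}\label{pr:even}
Conditions {\rm(a)} and {\rm(b)} of Proposition~\ref{pr:transfer} hold for every even $k\ge6$.
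\end{proposition}

In the limit the players are the vertices of a regular simplex. Multiplying $d$ and $D$ by the same constant does not change $P$, so in this section we take $D_{jl}=1$ and $d^*=\one$. We number the opponents $1,\dots,N$ and write
\[
c_j=1-d_j\quad(1\le j\le N),\qquad c_0=1-\sum_{j=1}^Nc_j.
\]
Condition (a) will follow from an inequality on the compact convex set
\[
\mathcal{R}=\Bigl\{d\in\mathbb{R}^N:\ |d_j-d_l|\le1\le d_j+d_l\text{ for }j\ne l,\quad\sum_{r=0}^Nc_r^2\le1\Bigr\}.
\]

\begin{theorem}\label{th:simplex}
Let $N\ge5$. Every $d\in\mathcal{R}$ is admissible, and $P(d)<P(\one)$ unless $d=\one$.
\end{theorem}

\subsection{Proofs}

For $d\in\mathcal{R}$ put
\[
b_j=c_j+\frac{c_0}N,\qquad\tau^2=1+\frac{c_0^2}N-\sum_{j=1}^Nc_j^2\ \ge\ c_0^2.
\]
Then $\sum_jb_j=1$ and $|b|^2+\tau^2=1+2c_0/N$. Let $g_0,\dots,g_N$ be independent standard Gaussians. The vector with entries $\tau g_0+\sum_{r\ge1}b_rg_r-g_j$ has covariance $2C(d)$, so $d$ is admissible. If $\tau>0$, the density of this vector is proportional to
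\begin{equation}\label{eq:density}
\exp\Bigl(-\frac{|y|^2}2+\frac{(\sum_ry_r)^2}{2N}-\frac{\langle b,y\rangle^2}{2\tau^2}\Bigr).
\end{equation}

We compare face integrals by interpolation. Take distinct $j,j',l$ with $d_j>d_{j'}$, and let $I=\{1,\dots,N\}\setminus\{j',l\}$. For $0\le z\le d_j-d_{j'}$ define $\beta\in\mathbb{R}^I$ by $\beta_j=b_j+z$ and $\beta_r=b_r$ for $r\neq j$, and put
\[
W(y)=\frac{|y|^2}2-\frac{(\sum_{r\in I}y_r)^2}{2N}+\frac{\langle\beta,y\rangle^2}{2\tau^2},\qquad
F(z)=\int_{\mathbb{R}_+^I}e^{-W},\qquad T=-\frac{F'}F.
\]
By \eqref{eq:density}, $F(0)$ and $F(d_j-d_{j'})$ are the same multiple of $w_{j'l}$ and $w_{jl}$, respectively. Hence
\begin{equation}\label{eq:logw}
\log\frac{w_{j'l}}{w_{jl}}=\int_0^{d_j-d_{j'}}T\,dz.
\end{equation}

\begin{lemma}\label{le:T}
Assume $\tau>0$. For $r\in I$ let
\[
\alpha_r=\tfrac12(1+d_{j'}+d_l-2d_r+z)+z\one_{\{r=j\}},
\]
and define $V(z)$ by $V(0)=\frac32-c_{j'}-c_l-\frac12(c_l-c_{j'})^2$ and $V'=2\alpha_j$. Then $V>0$, and there are numbers $\nu_r\ge0$, depending on $z$, such that
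\[
VT=\alpha_j+\sum_{r\in I\setminus\{j\}}\alpha_r\nu_r.
\]
Moreover $\nu_r\le1+z|T|$ whenever $d_r=d_j$.
\end{lemma}

\begin{proof}
Let $\theta=\frac12\sum_I\beta_r$. Direct substitution shows that $\alpha_r=\beta_r+\theta$, that $\sum_I\alpha_r=N\theta$, and that
\[
V=\tau^2+|\beta|^2+2\theta^2=\tau^2+\langle\alpha,\beta\rangle.
\]
Consequently $\sum_I\alpha_r\partial_rW=V\langle\beta,y\rangle/\tau^2$.

Take expectations under the density $e^{-W}/F$ on $\mathbb{R}^I_+$. Then $T=\E[y_j\langle\beta,y\rangle]/\tau^2$, so $VT=\sum_I\alpha_r\nu_r$ with $\nu_r=\E[y_j\partial_rW]$. Integration by parts gives $\nu_j=1$ and, for $r\ne j$,
\[
\nu_r=\frac1F\int_{\{y\ge0,\ y_r=0\}}y_je^{-W}\ge0.
\]

Put $M_r=\E[y_jy_r]$. The probability density proportional to $y_je^{-W}$ is log-concave, and so is its marginal in $y_r$ \citep{Pre}. For $r\neq j$ this marginal has value $\nu_r/\E y_j$ at zero and mean $M_r/\E y_j$. A log-concave density on $\mathbb{R}_+$ has a nondecreasing hazard rate, so the product of these two numbers is at most $1$. Thus $\nu_rM_r\le(\E y_j)^2\le M_j$. On the other hand, the definition of $\nu_r$ gives
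\[
\nu_r-1=M_r-M_j+(\beta_r-\beta_j)T.
\]
If $\nu_r>1$, then $M_r<M_j$, and so $\nu_r-1\le(\beta_r-\beta_j)T$. When $d_r=d_j$ we have $\beta_r-\beta_j=-z$.
\end{proof}

Until the end of Lemma~\ref{le:gradient} we consider a nonconstant $d\in\mathcal{R}$ such that
\begin{equation}\label{eq:sphere}
\sum_{r=0}^Nc_r^2=1\qquad\text{and}\qquad c_0\ge c_j\ \text{ for all }j.
\end{equation}
Then $c_0>0$, so $\tau>0$. Also $c_j\le1/\sqrt2$, so $d_j>0.29$, for all $j\ge1$.

Label the opponents so that $d_1$ is the largest entry and $d_2$ is the largest entry strictly below $d_1$. Let $q$ be the number of entries equal to $d_1$, and let $\Delta=d_1-d_2$. For $l\ne2$ with $d_l\le d_2$, write
\[
\delta=d_2-d_l,\qquad u=\Delta-\frac{1-\delta}2,\qquad V_0=\frac32-c_2-c_l-\frac{\delta^2}2.
\]
Since $\Delta+\delta\le1$, we have $u\le\Delta/2$ and $u\le(1-\delta)/2$.

\begin{claim}\label{cl:u}
If $u>0$, then $2qu^2\le\Delta V_0$.
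\end{claim}

\begin{proof}
Put $a=-c_1$ and $\sigma=c_2+c_l\le1$, so that $u=a-(1-\sigma)/2$. By \eqref{eq:sphere},
\[
V_0=\frac{(1-\sigma)^2}2+\sum_{r\in\{0,\dots,N\}\setminus\{2,l\}}c_r^2\ \ge\ c_0^2+qa^2.
\]

\noindent First case: $c_2\le0$. Since $u\le\Delta/2$, it is enough to show that $qu\le V_0$. We have $\sigma\le c_l<1$ and $u\le a^2/(2(1-\sigma))$. This settles the case $\sigma\le1/2$. If $\sigma>1/2$, then $c_0\ge c_l\ge\sigma$ gives $qa^2\le1-2\sigma^2\le1-\sigma$, and so
\[
qu\le qa^2+qa^2\frac{2\sigma-1}{2(1-\sigma)}\le qa^2+\sigma-\frac12\le qa^2+\sigma^2\le V_0.
\]

\noindent Second case: $c_2>0$. All terms of the sum $\sum_{r=0}^Nc_r(c_r-c_2)=1-c_2$ are nonnegative. There are $q$ terms equal to $a\Delta$, and the terms $r=0$ and $r=l$ are each at least $c_l\delta$. With $e=d_l$ this gives
\[
qa\Delta\le H:=e+\delta(2e-1).
\]
From $\Delta=u+(1-\delta)/2$ we get $2u\le\Delta^2/(1-\delta)$. From $u\le(1-\delta)/2$ and $a=u+(1-\sigma)/2$ we get $u/a\le(1-\delta)/(2e)$. Therefore
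\[
2qu^2=2u\cdot\frac ua\cdot qa\le\frac{\Delta H}{2e}.
\]
It remains to check that $2eV_0-H=4e^2-2e+\delta-e\delta^2$ is nonnegative. This is clear if $1/2\le e<1$. If $e<1/2$, the expression increases in $\delta\in[0,1]$, and $d_2+d_l\ge1$ means $\delta\ge1-2e$. At $\delta=1-2e$ it equals $(1-2e)^2(1-e)\ge0$.
\end{proof}

Call $d$ \emph{exceptional} if $q\ge2$ and $u>0$ for some $l$ as above. Put $\zeta=e^{-2\Delta/3}$ if $d$ is exceptional, and $\zeta=1$ otherwise. In the exceptional case
\[
1<-2c_1+c_2+c_l\le2(2c_1^2+c_2^2+c_l^2)^{1/2}\le2(1-c_0^2)^{1/2}
\]
and $c_0^2+2c_1^2\le1$, so that
\begin{equation}\label{eq:exceptional}
c_0<0.87,\qquad c_0-c_1\le\sqrt{3/2}.
\end{equation}

\begin{lemma}\label{le:faces}
\begin{enumerate}[{\rm(a)}]
\item If $j,j'\ne1$ and $d_j\ge d_{j'}$, then $w_{1j}\le w_{1j'}$.
\item If $l\ne2$ and $d_l\le d_2$, then $w_{2l}\ge\zeta w_{1l}$.
\end{enumerate}
\end{lemma}

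\begin{proof}
(a) If $d_j=d_{j'}$, equality holds by symmetry. Otherwise apply Lemma~\ref{le:T} with $l=1$. Every $\alpha_r$ is at least $(1+d_{j'}-d_r)/2\ge0$, so $T\ge0$ and \eqref{eq:logw} applies.

(b) Apply Lemma~\ref{le:T} with $j=1$ and $j'=2$. Then $\alpha_1=3z/2-u$ and $V=V_0-2uz+3z^2/2$. The other $q-1$ indices with $d_r=d_1$ have $\alpha_r=z/2-u$. All remaining indices have $\alpha_r\ge(1+d_l-d_r)/2\ge0$.

If $u\le0$, then $T\ge0$. If $q=1$, then $T\ge V'/(2V)$ and $V(\Delta)\ge V_0$. In both cases $w_{2l}\ge w_{1l}$.

Now let $q\ge2$ and $u>0$. At a point where $T<0$ we must have $z<2u$, and Lemma~\ref{le:T} gives
\[
V|T|\le u-\frac{3z}2+(q-1)\Bigl(u-\frac z2\Bigr)(1+z|T|),
\]
that is,
\[
|T|\Bigl(V_0-(q+1)uz+\frac{q+2}2z^2\Bigr)\le qu-\frac{q+2}2z.
\]
By Claim~\ref{cl:u} and $\Delta\le1$, the factor multiplying $|T|$ is at least
\[
V_0-\frac{(q+1)^2u^2}{2(q+2)}\ge V_0\,\frac{3q^2+6q-1}{4q(q+2)}.
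\]
The positive part of the right side has integral $q^2u^2/(q+2)\le q\Delta V_0/(2(q+2))$ over $z\ge0$. Hence
\[
\int_0^\Delta T\,dz\ge-\frac{2q^2\Delta}{3q^2+6q-1}\ge-\frac{2\Delta}3.\qedhere
\]
\end{proof}

The next lemma shows that an equalizing transfer between $d_1$ and $d_2$, along the sphere in \eqref{eq:sphere}, increases $P$.

\begin{lemma}\label{le:gradient}
At the point $d$ we have $A_2>0$ and $A_1(c_0-c_2)<A_2(c_0-c_1)$.
\end{lemma}

\begin{proof}
By \eqref{eq:AB}, $4d_jA_j=\sum_{l\ne j}w_{jl}(d_j+1-d_l)$, and all terms are nonnegative. For $l\ne2$ let $\omega_l=w_{12}$ if $d_l=d_1$, and $\omega_l=w_{1l}$ otherwise. Put
\[
\Omega=\sum_{l\ne2}\omega_l,\qquad\Lambda=\sum_{l\ne2}\omega_l(d_2+1-d_l).
\]
By Lemma~\ref{le:faces}(a), $\omega_l$ is nonincreasing in $d_l$. So $w_{12}\le\Omega/(N-1)$, and Chebyshev's sum inequality gives
\[
\Lambda\ge\frac\Omega{N-1}\sum_{l\ne2}(d_2+1-d_l)=\frac{\Omega\,(Nd_2-c_0)}{N-1}>0.
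\]
By symmetry $w_{2l}=w_{12}$ when $d_l=d_1$. Lemma~\ref{le:faces} therefore yields
\[
4d_2A_2\ge\zeta\Lambda>0,\qquad
4d_1A_1\le\Lambda+\Delta(\Omega+w_{12})\le\Lambda\,\frac{Nd_1-c_0}{Nd_2-c_0}.
\]
If $c_0=c_2$, we are done. Otherwise it is enough to prove that $\psi(d_1)-\psi(d_2)>-\log\zeta$, where
\[
\psi(t)=\log\frac{t(t-1+c_0)}{Nt-c_0}.
\]
For $t\in[d_2,d_1]$ put $c=1-t$. Then $c<c_0$, $c^2+c_0^2\le1$, $t>0.29$, and, since $N\ge5$,
\[
\psi'(t)\ge\frac1{c_0-c}-\frac{c_0}{t(5t-c_0)}.
\]
\begin{enumerate}[(i)]
\item If $t\le0.4$, then $c_0\le0.8$ and $\psi'(t)\ge5-0.8/(0.29\cdot0.65)>2/3$.
\item If $0.4\le t\le0.5$, then $c_0\le0.87$ and $\psi'(t)\ge1/0.37-0.87/(0.4\cdot1.13)>2/3$.
\item If $t>0.5$, then $c_0\le1$ gives $\psi'(t)\ge(5t-2)/(t(5t-1))$. This is positive, and it exceeds $2/3$ when $t<1.2$.
\item If $t\ge1.2$ and $d$ is exceptional, then \eqref{eq:exceptional} gives $\psi'(t)\ge\sqrt{2/3}-0.87/(1.2\cdot5.13)>2/3$.
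\end{enumerate}
Thus $\psi'>0$ always, and $\psi'>2/3$ in the exceptional case, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:simplex}]
Let $d^\circ$ maximize $P$ on $\mathcal{R}$. Among the maximizers $d\ge d^\circ$, choose one with the largest sum of entries. Raising a smallest entry $d_j$ by a small $\epsilon$ preserves the linear constraints of $\mathcal{R}$ and changes $\sum c_r^2$ by $2\epsilon(c_0-c_j)+2\epsilon^2$. Since $P$ is nondecreasing, this move must leave $\mathcal{R}$. Hence \eqref{eq:sphere} holds.

Suppose that $d$ is not constant. By Lemma~\ref{le:gradient} and $c_1<c_2$, there is $\lambda\ge1$ such that $\lambda A_2>A_1$ and $\lambda(c_0-c_2)<c_0-c_1$. Lower $d_1$ by $\epsilon$ and raise $d_2$ by $\lambda\epsilon$. To first order, $P$ increases and $\sum c_r^2$ decreases. The linear constraints are preserved for small $\epsilon$, because $d_1+d_2$ does not decrease and, for $l\ne1,2$, we have $d_1+d_l>1$ and $d_2-d_l<1$. This contradicts maximality.

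So $d$ is constant. The equality in \eqref{eq:sphere} forces $c_1=0$ or $c_1=2/(N+1)$, and the second value gives $c_0<0$. Therefore $d=\one$, so that $d^\circ\le\one$ and $P(d^\circ)=P(\one)$. Since $P$ is nondecreasing and its partial derivatives at $\one$ are positive, $d^\circ=\one$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:even}]
(a) Draw $S$ uniformly from $\mathcal{S}$. For $j\in K$ let $\xi_j=1$ if $j\in S$ and $\xi_j=-1$ otherwise. Given $S$, let $\xi=-\xi_i$ with probability $f_S\card\mathcal{S}$, and $\xi=\xi_i$ otherwise. After normalization, the vector \eqref{eq:deviation} satisfies
\[
c_j=\frac1k+\frac Nk\,\E[\xi\xi_j].
\]
Since $\sum_{j\in K}\xi_j=0$, the same formula with $\xi_i$ in place of $\xi_j$ gives $c_0$. The matrix $(\E[\xi_j\xi_l])_{j,l\in K}$ has off-diagonal entries $-1/N$ and operator norm $k/N$. Hence $\sum_{j\in K}(\E[\xi\xi_j])^2\le k/N$, and $\sum_{r=0}^Nc_r^2\le1/k+N/k=1$. So $d\in\mathcal{R}$. If $f\ne0$, then $c_0<1$, so $d\neq\one$ and Theorem~\ref{th:simplex} applies.

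(b) By Lemma~\ref{le:values}, the $A_j$ have a common value $a>0$, and $B_j=a/3$. We have $\sum_js_j^S=-1$, and \eqref{eq:O} gives $\sum_j\pi_j\le1$. The expression in (b) is thus at most $-2a/3$.
\end{proof}

\section{An odd number of players}\label{se:odd}

With an odd number of players every issue has a majority, and a member of the majority who changes sides finds herself in a majority of the same size. In our profile she still loses, because she joins player $k$, who is a slightly stronger rival than the others.

\begin{proposition}\label{pr:odd}
Conditions {\rm(a)} and {\rm(b)} of Proposition~\ref{pr:transfer} hold for all sufficiently large odd $k$.
\end{proposition}

\subsection{Proofs}

For $v\in[0.9,1.1]$ and $|c|\le1/4$ define
\[
\kappa_v(c)=\bigl(e^{2c}(1+v-2c)-1\bigr)^{-1/2}.
\]
On this compact set $\kappa_v$ is smooth, $0<\kappa_v\le2$, and $\kappa_v'<0$. Also $\kappa_v(0)=-\kappa_v'(0)=v^{-1/2}$. Put
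\[
H_v(c,t)=\begin{cases}1&\text{if }c<-1/4,\\ \Phi\bigl(t\kappa_v(\min(c,1/4))\bigr)&\text{if }c\ge-1/4.\end{cases}
\]

\begin{lemma}\label{le:tangent}
There is an absolute constant $t_0\ge3$ such that, for $t\ge t_0$, $v\in[0.9,1.1]$, and $c\le2$,
\[
H_v(c,t)\le\Phi(t/\sqrt v)\exp\bigl(-c\,\chi(t/\sqrt v)\bigr).
\]
\end{lemma}

\begin{proof}
Write $\kappa=\kappa_v$, $y=t/\sqrt v$, and $L(c)=\log\Phi(t\kappa(c))$ for $|c|\le1/4$. Then $-L'=t|\kappa'|\varphi(t\kappa)/\Phi(t\kappa)$, so $-L'(0)=\chi(y)$. If $t_0$ is large enough, then
\[
(\log(-L'))'\ge t^2\kappa|\kappa'|-|\kappa''/\kappa'|\ge16.
\]
In particular $L$ is concave, which gives the result for $|c|\le1/4$. Integrating, we get $L(1/4)\le L(0)-\chi(y)(e^4-1)/16\le L(0)-2\chi(y)$, which covers $1/4\le c\le2$. Finally, since $y\ge2$,
\[
-\log\Phi(y)\le\frac{1-\Phi(y)}{\Phi(y)}\le\frac{\chi(y)}{y^2}\le\frac{\chi(y)}4,
\]
which covers $c<-1/4$.
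\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:odd}]
Throughout, $m$ is large, and a quantity is \emph{negligible} if it is $O(e^{-\epsilon m})$ with absolute constants. Put $g_S=f_S/(2v_i)$ and $g=\sum_Sg_S$. By \eqref{eq:v}, $g\le2$. Now rescale all distances so that $v_i=1$. Then every $v_j$ lies in $[0.9,1.1]$, and \eqref{eq:deviation} becomes
\[
d_j=1+v_j-2c_j,\qquad C_{jl}=1-c_j-c_l,\qquad\text{where } c=-\sum_Sg_Ss^S.
\]
In particular $|c_j|\le g$. If $i\ne k$, let $g_1=\sum_{S\ni i}g_S$ and $g_2=g-g_1$. Counting the players on each side of a pattern gives
\begin{equation}\label{eq:linear}
\sum_{j\ne k}c_j=3g_2-g_1,\quad c_k=g_1-g_2\quad\text{if }i\ne k;\qquad\sum_jc_j=2g\quad\text{if }i=k.
\end{equation}

Let $J=[t_0,\sqrt m]$ and $\eta=\sqrt{1-1/m}$. For $t\in J$,
\begin{equation}\label{eq:ratio}
\frac{\chi(\eta t)}{\chi(t)}=\eta\,e^{t^2/(2m)}\frac{\Phi(t)}{\Phi(\eta t)}\in\Bigl[1+\frac2m,\ 1.7\Bigr],
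\qquad\frac{\chi(t/\eta)}{\chi(t)}\ge\frac12.
\end{equation}
On $[2\sqrt{\log m},2\sqrt{\log m}+1]\subset J$ we have $\Pi(t)\ge1-2me^{-t^2/2.2}\ge1/2$ and $\varphi\chi\ge\varphi^2\ge2m^{-5}$. Hence
\begin{equation}\label{eq:mass}
\int_J\varphi\Pi\chi\ge m^{-5}.
\end{equation}

\medskip\noindent(a) Call opponent $j$ \emph{retained} if $c_j\ge-1/4$. Dropping the other opponents can only increase the orthant probability. For a retained $j$ put
\[
c_j'=\min(c_j,1/4),\qquad\lambda_j=\frac{e^{-c_j'}}{\sqrt{1+v_j-2c_j'}}<1.
\]
For retained $j\neq l$, the quantity $d_j-C_{jl}=v_j-c_j+c_l$ is nonnegative at $c$ and at $c'$, hence on the segment between them. By \eqref{eq:dR}, replacing $c$ with $c'$ does not decrease $R_{jl}$. Since $1-x\le e^{-x}$, it follows that $R_{jl}\le\lambda_j\lambda_l$.

The products $\lambda_j\lambda_l$ are the correlations of the variables $\lambda_jG_0+(1-\lambda_j^2)^{1/2}G_j$, where the $G$'s are independent standard Gaussians. Moreover $\lambda_j(1-\lambda_j^2)^{-1/2}=\kappa_{v_j}(c_j')$. Slepian's inequality and conditioning on $G_0$ give
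\begin{equation}\label{eq:product}
P(d)-P(d^*)\le\int\varphi(t)\Bigl(\prod_jH_{v_j}(c_j,t)-\Pi(t)\Bigr)dt.
\end{equation}

Consider first $t\in J$. By \eqref{eq:linear}, the sum $\sum_jc_j\chi(t/\sqrt{v_j})$ equals
\[
g_1\bigl(\chi(\eta t)-\chi(t)\bigr)+g_2\bigl(3\chi(t)-\chi(\eta t)\bigr)
\]
if $i\ne k$, and $2g\chi(t/\eta)$ if $i=k$. By \eqref{eq:ratio} it is at least $2g\chi(t)/m$ in both cases. Use Lemma~\ref{le:tangent}, the bound $e^{-x}-1\le-x/2$ on $[0,1]$, and \eqref{eq:mass}. They show that $J$ contributes at most $-gm^{-6}$ to \eqref{eq:product}.

Next we show that the complement of $J$ contributes at most $g$ times a negligible quantity. We have $\sum_jc_j\ge0$ and $c_j\le2$, so at least $N/9$ opponents are retained. For $t<t_0$ each retained factor is at most $\Theta=\Phi(2t_0)<1$. The contribution is therefore at most $\Theta^{N/9}+e^{-m/2}$, which suffices when $g\ge1/4$.

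If $g<1/4$, then all $|c_j|<1/4$. On this range $\partial H_v/\partial c$ is bounded uniformly in $t$ and $v$, and $\Pi(t)=\prod_jH_{v_j}(0,t)$. By the mean value theorem the contribution is $O\bigl(gN(\Theta^{N-1}+e^{-m/2})\bigr)$.

Thus $P(d)-P(d^*)\le-gm^{-6}/2$ for all large $m$, uniformly in $f$. This proves (a).

\medskip\noindent(b) Let $i=k$. By Lemma~\ref{le:values} the $A_j$ are equal and positive, and so are the $B_j$. Since $\sum_js_j^S=-2$ and $\sum_j\pi_j\in\{0,-2\}$, condition (b) holds.

Let $i\ne k$. Write $A_j=a$ for $j\ne k$, and $A_k=\gamma a$. By Lemma~\ref{le:values},
\[
\gamma=\frac{\int\varphi(t)\Pi(t)\chi(\eta t)\,dt}{\int\varphi(t)\Pi(t)\chi(t)\,dt},\qquad
B_j=\frac a3\ \ (j\ne k),\qquad B_k=\Bigl(1-\frac2m\Bigr)\frac{\gamma a}3.
\]
Since $|\chi(t)|\le1+t^2$, the parts of these two integrals outside $J$ are negligible. So \eqref{eq:ratio} and \eqref{eq:mass} give $1+1/m<\gamma<2$.

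The value of $\langle s^S,A\rangle$ is $(1-\gamma)a$ or $(\gamma-3)a$, hence at most $-(\gamma-1)a$. By \eqref{eq:O}, the value of $\langle\pi,B\rangle$ is one of
\[
\frac a3-B_k,\qquad B_k-a,\qquad-\frac a3-B_k,\qquad B_k-\frac a3.
\]
Each of them is at most
\[
\Bigl|B_k-\frac a3\Bigr|=\frac a3\Bigl|\gamma-1-\frac{2\gamma}m\Bigr|<(\gamma-1)a,
\]
where we used $0<2\gamma/m<4(\gamma-1)$. This proves (b).
\end{proof}

\begin{remark}
The constant $k_0$ could be computed from this proof, but it would be very large. We make no claim about smaller odd $k$, either for the profile $\boldsymbol{x}^n$ or for any other.
\end{remark}

\section{Examples}\label{se:examples}

\subsection{Six players}

There are twenty ways to choose three candidates out of six. For each choice, take $2h$ issues on which exactly those three candidates answer yes. Add one issue on which candidates $1,2,3$ answer yes. For large $h$ this is a strict equilibrium in dimension $40h+1$. Adding a further issue on which candidates $1,4,5$ answer yes gives a strict equilibrium in dimension $40h+2$. Both are instances of Definition~\ref{de:profile}.

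\subsection{The symmetric profile}

If the spare issues are removed from the previous example, the Gaussian limit is unchanged, yet the equilibrium is lost.

\begin{proposition}\label{pr:symmetric}
Let $k=2m\ge6$, and consider the profile whose patterns are the subsets of $K$ of size $m$, each used exactly $2h$ times. For large $h$, every player gains by flipping any single coordinate.
\end{proposition}

\subsection{Proofs}

\begin{proof}[Proof of Proposition~\ref{pr:symmetric}]
The proof of Lemma~\ref{le:flip} uses only the limiting frequencies of the patterns, so it applies to this profile. All distances between players are even, so $\pi_j=1$ for all $j$. With $A_j=a>0$ and $B_j=a/3$, a flip changes the payoff by
\[
\frac1n\Bigl(-a+\frac{(k-1)a}3+o(1)\Bigr)=\frac{(k-4)a+o(1)}{3n}>0.\qedhere
\]
\end{proof}

The leading coefficient vanishes at $k=4$, in agreement with the theorem of \citet{Sty} that every balanced profile of four players is an equilibrium.

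\end{document}
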